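# The cyclotron resonance survives periodic and random impurities of any strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asch, Bourget and Meresse proved that the cyclotron resonance of a planar quantum particle is stable, up to finitely many bound states, under impurities whose force vanishes at infinity. We extend stability to periodic, almost periodic and random potentials of arbitrary size. For static impurities and an arbitrarily weak resonant circularly polarized field, we prove that there are no exceptional states: the Floquet spectrum is purely absolutely continuous, and every state gains energy at the impurity-free rate. An example shows that bound states do occur for time-dependent impurities.

## 1. Results

Let $q^\perp=(-q_2,q_1)$ and let $R(t)$ be rotation by the angle $t$. On $L^2(\mathbb R^2)$ put
$$v=-i\nabla-\tfrac12q^\perp,\qquad c=q-v^\perp,\qquad H_L=\tfrac12v^2,\qquad H(t)=H_L-E(t)\cdot q+V(t,q).$$
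Here $E\in C(\mathbb R;\mathbb R^2)$ and $V\in C(\mathbb R;C_b^2(\mathbb R^2;\mathbb R))$ have period $T\in2\pi\mathbb N$. Let $U(t)=U(t,0)$ be the propagator and $\mathsf U=U(T)$. Write $v(t)=U(t)^*vU(t)$, and similarly $c(t)$ and $q(t)$. The resonant amplitude and the Hall drift are
$$a=\frac1T\int_0^TR(t)E(t)\,dt,\qquad v_H=-\frac1T\int_0^TE(t)^\perp dt.$$
Cyclotron resonance is the case $a\ne0$.

### Previous results

Suppose that $V$ has bounded spatial derivatives of all orders, that $\nabla V\to0$ at infinity, and that $(a,v_H)\neq0$. Theorem 1.1 of Asch, Bourget and Meresse [1] states that $\mathsf U$ is absolutely continuous apart from finitely many eigenvalues. It also states that the kinetic energy of a state $\phi$ grows like $\frac12|a|^2t^2\|P_{ac}\phi\|^2$, and that the asymptotic velocity is $(a^\perp+v_H)P_{ac}$. The authors point out that periodic and random potentials are not covered.

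Without decay, [1, Theorem 1.2] gives absolute continuity if $\sup|\nabla V|<\max(|a|,|v_H|)$, but no asymptotic rates. Graffi and Yajima [2] need the analogous smallness condition for the forced oscillator. Later work on resonant energy growth, such as [3], treats perturbations whose symbols have decaying derivatives. For constant $E$, absence of eigenvalues is known under additional hypotheses on $V$ [4, 5]. I know of no earlier result on the cyclotron resonance for non-decaying forces stronger than the driving field.

### New results

The cyclotron orbit with initial position $x$ and velocity $\nu$ is $x_s=x+(R(-s)-1)\nu^\perp$. For $W\in C_b^2$ set
$$\mathcal M_\tau W(x,\nu)=\frac1\tau\int_0^\tau\nabla W(x_s)\,ds,\qquad \alpha_\tau(r)=\sup_{|\nu|\ge r,\ |x|\le|\nu|^9}|\mathcal M_\tau W(x,\nu)|.$$
Call $W$ **averaging** if $\alpha_\tau(r)\to0$ as $r\to\infty$ for every $\tau\in(0,1]$. Call it **uniformly averaging** if this holds without the restriction on $x$.

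A **random potential** will mean a random field with a deterministic $C_b^2$ bound and a finite range of dependence, whose law is invariant under a lattice $\Gamma$. An example is $\sum_{j\in\Gamma}\omega_ju(q-j)$, with $u\in C_c^2$ and any bounded i.i.d. variables $\omega_j$.

By Lemma 4 below, potentials with $\nabla W\to0$, periodic and almost periodic potentials, and their sums are uniformly averaging. Random potentials are almost surely averaging.

**Theorem 1.** *Let $a\ne0$ and let each $V(t,\cdot)$ be averaging. There is an orthogonal projection $P\le P_{ac}(\mathsf U)$ of infinite rank, commuting with $\mathsf U$, such that*
$$\frac{R(t)v(t)-v}{t}\to aP,\qquad \frac{c(t)-c}{t}\,P\to v_HP\qquad\text{strongly as }t\to\infty. \tag{1}$$
*In particular, for $\phi$ in the form domain of $H_L$,*
$$t^{-2}\langle U(t)\phi,H_LU(t)\phi\rangle\to\tfrac12|a|^2\|P\phi\|^2 .$$
*If $\nabla V(t,\cdot)\to0$ at infinity for each $t$, then $1-P$ has finite rank, $P=P_{ac}(\mathsf U)$, and $(q(nT)-q)/(nT)\to(a^\perp+v_H)P$ strongly.*

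The last assertion recovers the case $a\ne0$ of [1, Theorem 1.1]. Our main result removes the exceptional subspace.

**Theorem 2.** *Let $E(t)=R(-t)a$ with any $a\ne0$, and let $V$ be time independent.*

*(a) If $V$ is uniformly averaging, then $P=1$. This remains true for every pair $(E',V')$ with period in $2\pi\mathbb N$, provided each $V'(t)$ is averaging and $\sup_t(|E'(t)-E(t)|+\|V'(t)-V\|_{C^1})$ is small enough.*

*(b) If $V$ is a random potential, then $P=1$ almost surely.*

*In these cases $\mathsf U$ is purely absolutely continuous, and every state has the impurity-free acceleration and drift.*

No relation between the sizes of $V$ and $a$ is assumed. In particular, the Anderson localization of the random Landau Hamiltonian [6] is destroyed by an arbitrarily weak resonant circular field.

Time independence of $V$ cannot be dropped, even under the hypotheses of [1].

**Theorem 3.** *For every $a\ne0$ there is a real $W\in C_b^\infty$, with $\nabla^kW=O(|q|^{-1})$ for all $k\geq1$, such that $H_L-a\cdot q+W$ has an eigenvalue. For $E(t)=R(-t)a$ and $V(t,q)=W(R(t)q)$, the operator $\mathsf U$ has an eigenvalue.*

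We do not treat $a=0$. We also leave open whether $P=1$ for static impurities in a linearly polarized field.

### Methods

Theorem 1 uses propagation estimates in the style of Sigal–Soffer and Graf (see [7]), together with a theorem of Sz.-Nagy and Foias. Theorem 2 uses exponential weights in a commutator, as in Froese and Herbst [8], with weights that flatten at infinity, as in Burq [9].

The new point is to put the weight on the time frequency $N=i\partial_t$. In a suitable gauge, conjugation by $e^{\sigma N}$ leaves a static potential unchanged. It multiplies the resonant field by $\cosh\sigma$ and adds a term of favourable sign. A weak field thus acts like a strong one.

## 2. Averaging

Inner products are linear in the second variable, and $\mathcal S$ is the Schwartz space. For operators, $O(\cdot)$ refers to the norm. Recall that $[v_1,v_2]=i$ and $[c_j,v_k]=0$.

The propagator $U_0$ for $V=0$ is explicit [1, Theorem 2.1]. It preserves $\mathcal S$, and
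$$U_0(t,t_0)^*h(q)U_0(t,t_0)=e^{i(t-t_0)H_L}h(q+\beta)e^{-i(t-t_0)H_L},\quad \beta=\int_{t_0}^t(R(s-t)-1)E(s)^\perp ds. \tag{2}$$
The operator $U_0^*U$ is the Dyson series of $U_0^*VU_0$, which has bounded commutators with $c$ and $v$. Hence $U(t)^{\pm1}$ preserves the space $\mathcal D$ with norm $\|\phi\|_1=\|\phi\|+\|c\phi\|+\|v\phi\|$, and
$$R(t)v(t)=v+\int_0^tU^*R\,(E-\nabla V)\,U\,ds,\qquad c(t)=c-\int_0^tU^*(E-\nabla V)^\perp U\,ds. \tag{3}$$

**Lemma 4.** *If $W\in C_b^2$ is Bohr almost periodic, or if $\nabla W\to0$, then $W$ is uniformly averaging. For a random potential, $\mathbb P(\alpha_\tau(r)>\eta)$ decays exponentially in $r$ for each $\tau\in(0,1]$ and $\eta>0$, and the potential is almost surely averaging.*

*Proof.* An arc spends time $O(1/|\nu|)$ in any fixed disc, which settles the decaying case.

If $W$ is almost periodic, $\nabla W$ is a uniform limit of difference quotients, hence of trigonometric polynomials without constant term. For $\xi\ne0$, van der Corput's lemma gives $\int_0^\tau e^{i\xi\cdot x_s}ds=O(|\nu|^{-1/2})$ uniformly in $x$.

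In the random case we may subtract the periodic function $\mathbb EW$. Cut the arc into $n\asymp|\nu|$ equal pieces, so that nonadjacent pieces are farther apart than the range of dependence. Hoeffding's inequality, applied separately to the even and odd pieces, gives
$$\mathbb P(|\mathcal M_\tau W(x,\nu)|>\eta/2)\le Ce^{-\kappa|\nu|},\qquad\kappa>0.$$
The function $\mathcal M_\tau W$ has a deterministic Lipschitz constant, so a union bound over a fine grid gives the exponential decay. Averaging follows almost surely for rational $\tau$. It then holds for all $\tau$, since $\tau\mathcal M_\tau W$ is uniformly Lipschitz in $\tau$. ∎

We quantize this condition using coherent states. Put
$$\gamma(y)=(2\pi)^{-1/2}e^{-|y|^2/4},\qquad \Phi_{x,\nu}(q)=e^{i(\nu+x^\perp/2)\cdot q}\gamma(q-x),\qquad \mathcal T\phi(x,\nu)=\frac{\langle\Phi_{x,\nu},\phi\rangle}{2\pi}.$$
By Plancherel's theorem in $\nu$, the map $\mathcal T$ is an isometry into $L^2(\mathbb R^4)$, and $\mathcal T^*h(x)\mathcal T=(\gamma^2*h)(q)$. The vector $\Phi_{x,\nu}$ spans a joint eigenspace of $v_1+iv_2$ and $c_1-ic_2$. Therefore $e^{-isH_L}\Phi_{x,\nu}$ equals $\Phi_{x_s,R(-s)\nu}$ up to a phase.

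**Lemma 5.** *Let $W$ be averaging and $0<\delta\le1$. There are pairs $G=(G_1,G_2)$ and $Q=(Q_1,Q_2)$ of bounded self-adjoint operators preserving $\mathcal S$, and a 1-Lipschitz function $\ell\ge1$, with the following properties. The constant $C$ depends only on a bound for $\|W\|_{C^2}$, and $C_\delta$ only on that bound and $\delta$.*

*(i) $\|Q\|\le C$. Each of $\nabla W-i[H_L,G]-Q$, $G$, $[v_j,G]$ and $[q_j,G]$ has norm at most $C\delta$.*

*(ii) $\|[G,h(q)]\|\le C_\delta\|\nabla h\|_\infty$ for bounded Lipschitz $h$.*

*(iii) $\|Qv^\alpha\phi\|\le C_\delta\|\ell^{1/4}\phi\|$ for $|\alpha|\le2$. Also $|\langle\phi,Q\phi\rangle|\le C_\delta\|1_{\mathcal B}\mathcal T\phi\|^2$, where $\mathcal B=\{(x,\nu):|\nu|^8\le\ell(x)\}$.*

*(iv) Translating $W$ translates $\ell$. If $W$ is uniformly averaging, $\ell$ is bounded. If $\nabla W\to0$, then $Q$ is compact. For a random potential, $\mathbb E\,\ell(0)<\infty$.*

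*Proof.* Fix a real $\mu\in\mathcal S$ with integral one and compactly supported Fourier transform. Put $\mu_\delta=\delta^{-2}\mu(\cdot/\delta)$ and $F=\mu_\delta*\nabla W$. Then $\|F-\nabla W\|_\infty\le C\delta$ and $\|F\|_{C^1}\le C$. Moreover $\mu_\delta=\gamma^2*k$ for some real $k\in\mathcal S$, so
$$F_s:=e^{isH_L}Fe^{-isH_L}=\mathcal T^*(k*\nabla W)(x_s)\,\mathcal T .$$
Let $m=k*\mathcal M_\delta W$, with convolution in $x$, and define
$$G=-\int_0^\delta(1-s/\delta)F_s\,ds,\qquad Q=\mathcal T^*m\,1_{|m|>\delta}\,\mathcal T .$$
Both have the form $\mathcal T^*b\,\mathcal T$ with $|b|\le C_\delta$, so they preserve $\mathcal S$. Integration by parts gives
$$F-i[H_L,G]=\delta^{-1}\int_0^\delta F_s\,ds=\mathcal T^*m\mathcal T=Q+O(\delta).$$
The operators $F_s$, $[v_j,F_s]$ and $[q_j,F_s]$ have norm at most $C$. This proves (i).

Plancherel's theorem gives $\|\mathcal Th(q)-h(x)\mathcal T\|\le\sqrt2\|\nabla h\|_\infty$, which proves (ii).

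With $\sup\emptyset=0$, define
$$\ell(y)=1+\sup\{(|\nu|^8-|x-y|)_+:\ |m(x,\nu)|>\delta\}.$$
Choose $r\ge2$ such that $\|k\|_{L^1}\alpha_\delta(r)+\|\nabla W\|_\infty\int_{|y|>r}|k|\le\delta$. Then $|m|\le\delta$ whenever $|\nu|\ge r$ and $|x|\le|\nu|^8$. Thus $\ell(0)\le1+r^8$, the function $\ell$ is 1-Lipschitz, and $\{|m|>\delta\}\subset\mathcal B$.

Together with Lemma 4, this proves the statement on random potentials in (iv). In the uniform case $|\nu|$ is bounded on $\{|m|>\delta\}$. If $\nabla W\to0$, this set is itself bounded. The rest of (iv) follows.

The second bound in (iii) is now immediate. For the first, note that $v_jv_l\Phi_{x,\nu}$ and $v_j\Phi_{x,\nu}$ equal $\Phi_{x,\nu}$ times polynomials of degree at most two in $(\nu,q-x)$. On $\mathcal B$ we have $|\nu|^2\le\ell(q)^{1/4}(1+|q-x|)^{1/4}$. Bound the powers of $\nu$ by $\ell(x)^{1/4}$, apply Plancherel in $\nu$, and integrate the Gaussian in $x$. ∎

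## 3. Proof of Theorem 1

Fix $b\in\mathbb R^2$ with $Tb\cdot a=1$, and put $A=b\cdot v$. By (3),
$$\mathsf U^*A\mathsf U=A+1+B,\qquad B=-\int_0^TU^*\,b\cdot R\nabla V\,U\,dt .$$
The commutator $[A,B]$ is bounded. Indeed, $U(t)AU(t)^*-b\cdot R(t)v$ is bounded on $[0,T]$, and $V(t)\in C_b^2$.

For a function $h$ write $h_k=h(A/k)$. Let $B'$ denote any operator $\int_0^TU^*\beta(t)\cdot\nabla V(t)\,U\,dt$ with $\beta$ continuous. This includes $B$ and all the impurity terms in (3) at $t=T$.

**Step 1: the force is small at high speed.** Given $\eta>0$, divide $[0,T]$ into $J$ intervals $I_j$ on which $\beta\cdot\nabla V$ varies by at most $\eta$. Freeze $\beta$ and $V$ on each interval, and apply Lemma 5 with $\delta=\eta/J$.

Since $i[H_L,G]=i[H(t),G]+O(\delta)$, the integral of $U^*i[H_L,G]U$ over $I_j$ is $O(\delta)$. Hence
$$B'=\sum_j\int_{I_j}U^*\,\beta_j\cdot Q^{(j)}\,U\,dt+O(\eta).$$
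Use (3), Lemma 5(iii), the bound $\ell\le C\langle q\rangle$ and Hölder's inequality. After renaming $\eta$, we get
$$\|B'A\phi\|\le\eta\|A\phi\|+C_\eta\|\phi\|^{3/4}\|\phi\|_1^{1/4}.$$
Let $h$ be smooth, zero near $0$, with $h'$ compactly supported. Write $h(x)=x\tilde h(x)$. The operators $\tilde h_k$ are uniformly bounded on $L^2$ and on $\mathcal D$, so
$$\|B'h_k\phi\|\le\eta\|h_k\phi\|+C_\eta k^{-1}\|\phi\|^{3/4}\|\phi\|_1^{1/4}. \tag{4}$$

**Step 2: a propagation estimate.** Duhamel's formula gives
$$e^{i\xi(A+1+B)}-e^{i\xi A}=i\xi e^{i\xi A}(1+B)+O(\xi^2).$$
Suppose $g'=\pm h^2$ with $h\in C_c^\infty$ real. Fourier inversion and $[h_k,B]=O(1/k)$ yield
$$\mathsf U^*g_{k+1}\mathsf U-g_k=\pm k^{-1}h_k(1-A/k+B)h_k+O(k^{-2}). \tag{5}$$

Call $h$ *admissible* if it is supported in a compact interval containing neither $0$ nor $1$. Take the sign in (5) to be that of $1-x$ on this interval.

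Consider sequences $\phi_{k+1}=\mathsf U\phi_k$, $k\ge n$, with $\|\phi_n\|\le C_0$ and $\|\phi_n\|_1\le C_0n$. By (3), $\|\phi_k\|_1\le Ck$. Thus (4) and (5) give
$$\langle\phi_{k+1},g_{k+1}\phi_{k+1}\rangle-\langle\phi_k,g_k\phi_k\rangle\ge\kappa k^{-1}\|h_k\phi_k\|^2-Ck^{-7/4}, \tag{6}$$
with $\kappa>0$ and $C$ independent of $n$. Since $g$ is bounded, $\langle\phi_k,g_k\phi_k\rangle$ converges and
$$\sum_{k\ge n}k^{-1}\|h_k\phi_k\|^2\le C. \tag{7}$$
The numbers $\|h_k\phi_k\|^2$ change by $O(1/k)$ at each step, so (7) also implies $h_k\phi_k\to0$.

From now on fix $g(x)=\int_{-\infty}^xh^2$, where $h\in C_c^\infty(\frac13,\frac23)$ and $\int h^2=1$. Introduce the contraction
$$\mathsf W=\mathsf U\,\big(1-\tfrac12(1+A^2)^{-1}\big).$$
Since $g$ and $h$ vanish near $0$, formula (5) remains true with either or both copies of $\mathsf U$ replaced by $\mathsf W$. Also $\|\mathsf W\phi\|_1\le\|\phi\|_1+C\|\phi\|$. Hence (7) holds for orbits of $\mathsf W$ too.

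Fix $\psi\in\mathcal S$ and put $\psi_k=\mathsf U^k\psi$. Let $(\phi_k)_{k\ge n}$ be an orbit of $\mathsf U$ or of $\mathsf W$ with the above initial bounds. Sum (5) between these two orbits and use Cauchy–Schwarz. This gives
$$\sup_{m\ge n}|\langle\phi_m,g_m\psi_m\rangle-\langle\phi_n,g_n\psi_n\rangle|\le C\Big(\sum_{k\ge n}\frac{\|h_k\psi_k\|^2}{k}\Big)^{1/2}+\frac Cn\ \xrightarrow[n\to\infty]{}\ 0. \tag{8}$$

**Step 3: the projection and the limits.** By Step 2 and polarization, $P_n=\mathsf U^{-n}g_n\mathsf U^n$ has a weak limit $P$. Apply (8) to the $\mathsf U$-orbit with $\phi_n=g_n\psi_n$. We get $\langle P_n\psi,P\psi\rangle-\|P_n\psi\|^2\to0$, so the convergence is strong.

By (5), $P$ commutes with $\mathsf U$. It is a projection, because $|g^2-g|$ is bounded by an admissible function.

Since $[A,B]$ is bounded, induction gives $\|A^2\psi_n\|=O(n^2)$. For each $\eta>0$, the function $|x-g(x)|$ is at most $\eta(1+x^2)$ plus finitely many admissible functions. Hence $(A/n-g_n)\psi_n\to0$, and
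$$n^{-1}(\mathsf U^{-n}A\mathsf U^n-A)\to P\quad\text{strongly}. \tag{9}$$

By (4), $B'g_n\psi_n\to0$. Therefore $B'\mathsf U^nP\to0$ strongly. Summing (3) over periods proves both limits in (1) on $\operatorname{Ran}P$.

Now let $P_b$ and $P_{b'}$ come from two choices of $b$. The first limit on $\operatorname{Ran}P_b$, together with (9) for $b'$, gives $P_{b'}P_b=P_b$. By symmetry $P_b=P_{b'}$. The allowed vectors $b$ span $\mathbb R^2$, so (9) proves the first limit in (1) on the whole space. Limits along $t=nT$ suffice, since the integrands in (3) are bounded.

Finally, for $\phi\in\mathcal S$ take $\phi_n=e^{inTa\cdot q}\phi$. Then $\langle\phi_n,g_n\phi_n\rangle=\langle\phi,g(1+A/n)\phi\rangle\to\|\phi\|^2$. Summing (6) gives $\|P\phi_n\|\to\|\phi\|$. Thus unitary conjugates of $P$ converge strongly to $1$, and $P$ has infinite rank.

**Step 4: absolute continuity.** We use the following theorem [10, Theorem II.6.4]: the minimal unitary dilation of a completely nonunitary contraction is absolutely continuous. It applies to $\mathsf W$, since $\|\mathsf W\phi\|<\|\phi\|$ for $\phi\ne0$. Call the dilation $\widehat{\mathsf W}$.

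Every weak cluster point of the Cesàro means of $\widehat{\mathsf W}^{-m}\mathsf U^m$ intertwines $\mathsf U$ with $\widehat{\mathsf W}$. It therefore annihilates the singular subspace of $\mathsf U$. So for singular $\xi$ and any $\phi$, the sequence $\langle\mathsf W^m\phi,\mathsf U^m\xi\rangle$ has Cesàro limit zero.

Suppose in addition that $P\xi=\xi$, so that $(g_m-1)\mathsf U^m\xi\to0$. Apply (8) with $\phi_m=\mathsf W^{m-n}\psi_n$. Average in $m$ and then let $n\to\infty$. This gives
$$\langle\psi,P\psi\rangle\le\|\psi\|\,\|\psi-\xi\|.$$
Letting $\psi\to\xi$ shows that $\xi=0$. Hence $P\le P_{ac}$.

**Step 5: decaying forces.** In this case $B$ is compact, by Step 1 and Lemma 5(iv). Let $\Pi_\lambda$ be the eigenprojections of $\mathsf U$. By (9) and the RAGE theorem, $P-1=\sum_\lambda\Pi_\lambda B\Pi_\lambda$, which is compact. Thus $\ker P$ is finite dimensional and spanned by eigenvectors, and $P=P_{ac}$.

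Divide the identity $\Pi_\lambda(e^{i\xi c_j(T)}-e^{i\xi c_j})\Pi_\lambda=0$ by $\xi$ and let $\xi\to0$. This gives $\Pi_\lambda(c(T)-c)\Pi_\lambda=0$. By the mean ergodic theorem, $(c(nT)-c)/n\to0$ on $\ker P$. Since $q=c+v^\perp$, the proof is complete. ∎

## 4. A weighted commutator estimate

Let $V$ be static and averaging, and let $E(t)=R(-t)a$. After a rotation, $a=\epsilon e_1$ with $\epsilon>0$. Put
$$e(t)=R(-t)e_1,\qquad Y=e\cdot v,\qquad X=e^\perp\cdot v,\qquad F=e\cdot\nabla V .$$
Then $Y\pm iX=e^{\pm it}(v_1\pm iv_2)$ and $[Y,X]=i$. The gauge-transformed evolution
$$\widetilde U(t)=e^{i\epsilon^2t/2}e^{-i\epsilon e(t)^\perp\cdot q}\,U(t)$$
is generated by $H_L+\epsilon X+V$.

On $L^2(\mathbb R_t\times\mathbb R^2)$ set
$$N=i\partial_t,\qquad K=H_L-N+\epsilon X+V .$$
Functions $h(N,q)$ are defined by Fourier transformation in $t$. Direct calculation gives
$$[H_L-N,Y]=0,\qquad i[K,Y]=\epsilon-F,\qquad e^{\pm it}h(N,q)=h(N\pm1,q)e^{\pm it}.$$

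**Proposition 6.** *Let $\delta>0$ be small enough, depending only on $\epsilon$ and a bound for $\|V\|_{C^2}$. Let $\ell$ be given by Lemma 5. There is a smooth weight $0<w(N,q)\le1$, with $\nabla_qw$ bounded, such that for $\psi\in D(N)\cap D(H_L)$ and $r>0$,*
$$\tfrac\epsilon2\|w\psi\|^2\le2\operatorname{Im}\langle Yw\psi,wK\psi\rangle+C\|K\psi\|^2, \tag{10}$$
$$\|1_{N<-r}\psi\|^2\le Cr^{-1}(\|\psi\|^2+\|K\psi\|^2),\qquad \|1_{N<r}\,v\psi\|\le C_r(\|\psi\|+\|K\psi\|). \tag{11}$$
*The weight has a positive lower bound on each set $\{\ell\le r,\ N\ge-r\}$. If $\ell$ is bounded, then $w=1$ for all large $N$.*

*Proof.* Take $G,Q,\ell$ from Lemma 5, and put $\mathsf G=e\cdot G$ and $\mathsf Q=e\cdot Q$. Let $q_0>0$ bound $\|\mathsf Q\|$ for all $\delta$. Fix $\sigma>0$ by
$$\cosh\sigma=1+q_0^2/\epsilon^2 .$$
We will choose $\delta$ small, and then a parameter $M\ge2$ large. In this proof $C$ may depend on $\epsilon$, $\sigma$ and $\|V\|_{C^2}$, but not on $\delta$ or $M$. The constant $C_\delta$ does not depend on $M$.

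**The weight.** Put $\Lambda=(M^3+\gamma^2*\ell)^{1/3}$. Since $\ell$ is 1-Lipschitz,
$$\Lambda\ge M,\qquad \ell^{1/4}\le M^{-1/4}\Lambda,\qquad |\nabla\Lambda|+|\nabla^2\Lambda|\le C\Lambda^{-2}.$$
Because $\int_2^\infty dy/y=\infty$, there are $\Theta=\Theta(\sigma,\delta)$ and a smooth function $\varphi$ with
$$0\le\varphi'\le\sigma,\qquad \varphi'=\sigma\text{ on }(-\infty,2],\qquad \varphi=0\text{ on }[\Theta,\infty),\qquad |y\varphi''(y)|\le\delta .$$
Define
$$f=\Lambda\varphi(N/\Lambda),\qquad w=e^f,\qquad s=\partial_Nf=\varphi'(N/\Lambda),\qquad \rho=M+N_+ .$$
We have $-\sigma(\Theta\Lambda-N)_+\le f\le0$, which gives the last two assertions of the proposition.

The function $\varphi-y\varphi'$ is bounded. Also $f=0$ unless $\rho\le(1+\Theta)\Lambda$, and $\partial_Ns=0$ unless $N\ge2M$. Differentiating, with $\nabla=\nabla_q$, we obtain
$$|\partial_Ns|\le2\delta/\rho,\qquad |\nabla f|+|\nabla^2f|+|\nabla s|\le C_\delta\rho^{-2}. \tag{12}$$

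By density we may assume that the time Fourier transform of $\psi$ is in $C_c^\infty(\mathbb R^3)$. Put
$$\Psi=w\psi,\qquad K_f=wKw^{-1},\qquad \|\Psi\|_*^2=\|\Psi\|^2+\|\rho^{-1/2}v\Psi\|^2,$$
and write $\langle Z\rangle=\langle\Psi,Z\Psi\rangle$.

**The conjugated operator.** Call $\mathcal R$ a *remainder* if $\|\rho^{1/2}\mathcal R\Psi\|\le C\delta\|\Psi\|_*$ for all such $\Psi$, once $M$ is large enough in terms of $\delta$. For a remainder,
$$|\langle Z\Psi,\mathcal R\Psi\rangle|\le C\delta\|\Psi\|_*^2\qquad(Z=X,Y,\mathsf G). \tag{13}$$
Unit shifts of $N$ change $\rho$ by a factor of at most two. Hence a function $h(N,q)=O(\delta/\rho)$, multiplied on the right by any of $1$, $v_j$, $e^{\pm it}$ or $e^{\pm it}v_j$, is a remainder.

We have
$$wvw^{-1}=v+i\nabla f,\qquad we^{\pm it}w^{-1}=e^{f(N,q)-f(N\pm1,q)}e^{\pm it}=\big(e^{\mp s}+O(\delta/\rho)\big)e^{\pm it}.$$
By (12), both $wH_Lw^{-1}-H_L$ and $w(Y\pm iX)w^{-1}-e^{\mp s}(Y\pm iX)$ are remainders. With $\mathsf C=\cosh s$ and $\mathsf S=\sinh s\ge0$, it follows that
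$$K_f=H_L-N+V+\epsilon\,\mathsf CX+i\epsilon\,\mathsf SY+\mathcal R. \tag{14}$$
The same shift rule shows that $[X,\mathsf C]$ and $[Y,\mathsf C]$ are remainders. So is $[\mathsf G,\mathsf C]$, by (12) and Lemma 5(ii) applied at each fixed $N$. All three commutators are antisymmetric.

**An energy bound.** By (14),
$$\|\rho^{-1/2}(H_L-N)\Psi\|\le C\|\Psi\|_*+\|K_f\Psi\|. \tag{15}$$
Since $N_+\le\rho$, this gives
$$\tfrac12\|\rho^{-1/2}v\Psi\|^2+M^{-1}\langle N_-\rangle\le\|\Psi\|^2+\langle\rho^{-1}(H_L-N)\rangle\le\|\Psi\|^2+M^{-1/2}\|\Psi\|\big(C\|\Psi\|_*+\|K_f\Psi\|\big).$$
Therefore
$$\|\Psi\|_*^2+M^{-1}\langle N_-\rangle\le C(\|\Psi\|^2+\|K_f\Psi\|^2). \tag{16}$$
The same argument with $f=0$ proves (11), once $M$ has been fixed.

**The commutator.** We compute $2\operatorname{Im}\langle(Y+\mathsf G)\Psi,K_f\Psi\rangle$ term by term from (14).

The term $H_L-N+V$ contributes
$$\langle i[H_L-N+V,\,Y+\mathsf G]\rangle=\langle-F+(F-\mathsf Q)\rangle+O(\delta)\|\Psi\|^2 .$$
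Here we used Lemma 5(i) and $i[-N,\mathsf G]=\dot e\cdot G=O(\delta)$.

For the term $\epsilon\mathsf CX$, use the identity
$$Z\mathsf CX-X\mathsf CZ=\mathsf C[Z,X]+[Z,\mathsf C]X-[X,\mathsf C]Z$$
with $Z=Y+\mathsf G$. We have $[Z,X]=i+O(\delta)$. By (13) and antisymmetry, the contribution is $\epsilon\langle\mathsf C\rangle+O(\delta)\|\Psi\|_*^2$.

The term $i\epsilon\mathsf SY$ contributes
$$2\epsilon\|\mathsf S^{1/2}Y\Psi\|^2+2\epsilon\operatorname{Re}\langle\mathsf S^{1/2}\mathsf G\Psi,\mathsf S^{1/2}Y\Psi\rangle\ge-\tfrac\epsilon2\|\mathsf S^{1/2}\mathsf G\Psi\|^2\ge-C\delta\|\Psi\|^2 .$$

The remainder is covered by (13). Altogether,
$$2\operatorname{Im}\langle(Y+\mathsf G)\Psi,K_f\Psi\rangle\ge\langle\epsilon\mathsf C-\mathsf Q\rangle-C\delta\|\Psi\|_*^2. \tag{17}$$

**Removing $\mathsf Q$.** Let $\theta=\theta_0(N/\Lambda)$, where $0\le\theta_0\le1$ is smooth, vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$.

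On the support of $1-\theta$ we have $s=\sigma$. By the choice of $\sigma$,
$$\epsilon\langle\mathsf C\rangle-|\langle\mathsf Q(1-\theta)\rangle|\ge\epsilon\|\Psi\|^2+\frac{q_0^2}{\epsilon}\|(1-\theta)\Psi\|^2-q_0\|\Psi\|\|(1-\theta)\Psi\|\ge\frac{3\epsilon}4\|\Psi\|^2. \tag{18}$$

For the other part, put $\zeta=\theta/N$ and write
$$\theta\Psi=\zeta H_L\Psi-\zeta(H_L-N)\Psi .$$
Commuting $\zeta$ to the right gives $\zeta H_L=\sum_{|\alpha|\le2}v^\alpha\zeta_\alpha(N,q)$ with $|\zeta_\alpha|\le C/\Lambda$. By Lemma 5(iii), $\|\mathsf Q\zeta H_L\Psi\|\le C_\delta M^{-1/4}\|\Psi\|$. For the second term use $|\zeta|\le2/\rho$ and (15). We obtain
$$\|\mathsf Q\theta\Psi\|\le C_\delta M^{-1/4}(\|\Psi\|_*+\|K_f\Psi\|). \tag{19}$$

Combining (16)–(19) with $\|\mathsf G\|\le C\delta$ gives
$$2\operatorname{Im}\langle Y\Psi,K_f\Psi\rangle\ge\tfrac{3\epsilon}4\|\Psi\|^2-(C\delta+C_\delta M^{-1/4})(\|\Psi\|^2+\|K_f\Psi\|^2).$$
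Choose $\delta$ small and then $M$ large. Since $K_f\Psi=wK\psi$, this is (10). ∎

## 5. Proof of Theorem 2

Fix a real $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$. Put
$$\chi_L(t)=L^{-1/2}\chi(t/L),\qquad \psi_L(t)=\chi_L(t)\widetilde U(t)\phi .$$
The generator $H_L+\epsilon X+V$ is smooth in $t$ and has the fixed domain $D(H_L)$. So for $\phi\in\mathcal S$ we have $\psi_L\in D(N)\cap D(H_L)$, and
$$\|\psi_L\|=\|\phi\|,\qquad \|K\psi_L\|=L^{-1}\|\chi'\|\|\phi\|. \tag{20}$$

### (a) Uniformly averaging potentials

Here $\ell$ is bounded, so $w=1$ for large $N$. Write $wYw-Y=(w-1)Yw+Y(w-1)$. The second bound in (11) gives
$$\|(wYw-Y)\psi\|\le C(\|\psi\|+\|K\psi\|).$$
The first bound in (11) and the lower bound on $w$ give $\|\psi\|^2\le C(\|w\psi\|^2+\|K\psi\|^2)$. Since $i[K,Y]=\epsilon-F$, estimate (10) becomes
$$\kappa\|\psi\|^2\le\langle\psi,(\epsilon-F)\psi\rangle+C\|K\psi\|^2$$
for some $\kappa>0$.

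Apply this to $\chi_L(t-t_0)\widetilde U(t)\phi$, with $L$ large and fixed. For every $t_0$ we obtain the operator inequality
$$\int\chi_L(t-t_0)^2\,U(t,t_0)^*\,e(t)\cdot(E(t)-\nabla V)\,U(t,t_0)\,dt\ge\kappa/2. \tag{21}$$
By (2) and the Dyson series, the left side is norm continuous at $(E,V)$ for the distance in the theorem, uniformly in $t_0$. So (21) holds with $\kappa/4$ for all nearby pairs $(E',V')$. Their resonant amplitude $a'$ is nonzero.

For such a pair, conjugate (21) by its propagator at time $t_0$ and integrate over $t_0\in[0,t]$. By (3),
$$e_1\cdot(R(t)v(t)-v)\ge\kappa t/4-C .$$
Theorem 1 now gives $(e_1\cdot a')P\ge\kappa/4$. Hence $P=1$. ∎

### (b) Random potentials

Now $\ell$ may be unbounded. We show that a state in $\ker P$ must spend a fixed share of its time where $\ell$ is arbitrarily large, and that stationarity forbids this.

Fix a small deterministic $\delta$, and write $\operatorname{Av}_L h=\int\chi_L(t)^2h(t)\,dt$. In Steps 1 and 2, fix a realization for which $V$ is averaging.

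**Step 1.** For $\phi\in\mathcal S$, Theorem 1 gives $\limsup_L L^{-1}\|Yw\psi_L\|\le C\|P\phi\|$. By (10), (11) and (20),
$$\limsup_L\|w\psi_L\|^2\le C\|\phi\|\|P\phi\|,\qquad \limsup_L\|1_{N<-r'}\psi_L\|^2\le C\|\phi\|^2/r' .$$
Both bounds extend to all $\phi\in L^2$, because $\phi\mapsto\psi_L$ is isometric. Take $\phi\in\ker P$, use the lower bound on $w$, and let $r'\to\infty$. We get
$$\operatorname{Av}_L\|1_{\ell(q)\le r}U(t)\phi\|^2\to0\qquad\text{for every }r.$$
Since $\ell$ is 1-Lipschitz, $\gamma^2*1_{\ell\le r}\le1_{\ell\le r+r'}+e^{-r'^2/2}$. Therefore also
$$\operatorname{Av}_L\|1_{\ell(x)\le r}\mathcal TU(t)\phi\|^2\to0\qquad\text{for every }r. \tag{22}$$

**Step 2.** By (3) and Lemma 5(i),
$$\frac d{dt}\Big(e_1\cdot(R(t)v(t)-v)+U(t)^*\mathsf GU(t)\Big)=U(t)^*\big(\epsilon-\mathsf Q+O(\delta)\big)U(t).$$
We take $\delta$ so small that the error has norm at most $\epsilon/2$. For $\phi\in\ker P$, the expectation of the bracket is $o(t)$. Integration by parts against $\chi_L^2$ gives
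$$\liminf_L\operatorname{Av}_L\langle U(t)\phi,\mathsf QU(t)\phi\rangle\ge\tfrac\epsilon2\|\phi\|^2 .$$
Put $\mathcal B_r=\mathcal B\cap\{\ell(x)>r\}$. Lemma 5(iii) and (22) imply
$$\|\phi\|^2\le C\liminf_L\operatorname{Av}_L\|1_{\mathcal B_r}\mathcal TU(t)\phi\|^2\qquad(\phi\in\ker P). \tag{23}$$
This constant $C$ is deterministic and independent of $r$.

**Step 3.** We use the mass transport principle. The magnetic translations
$$S_j\phi(q)=e^{ij^\perp\cdot q/2}\phi(q-j),\qquad j\in\Gamma,$$
commute with $v$ and send $\Phi_{x,\nu}$ to $\Phi_{x+j,\nu}$ up to a phase. Translating $V$ by $j$ conjugates $U(t)$ by $S_j$, up to a scalar phase. By (1) it also conjugates $P$, and $P$ is measurable in $V$.

Let $\mathcal C$ be a cell of $\Gamma$, and let $\phi_0$ be a deterministic unit vector supported in a cell. Split the $x$-integral into cells and use stationarity:
$$\mathbb E\|1_{\mathcal B_r}\mathcal TU(t)(1-P)\phi_0\|^2=\mathbb E\int_{\mathcal B_r\cap\{x\in\mathcal C\}}\sum_{j\in\Gamma}|\mathcal TU(t)(1-P)S_j\phi_0|^2\,dx\,d\nu .$$
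The vectors $S_j\phi_0$ are orthonormal. By Bessel's inequality, the sum is at most $(2\pi)^{-2}$ at each $(x,\nu)$. So, uniformly in $t$, the right side is at most
$$\frac1{4\pi}\,\mathbb E\int_{\mathcal C}\ell(x)^{1/4}\,1_{\ell(x)>r}\,dx .$$
This tends to zero as $r\to\infty$, by Lemma 5(iv).

Apply (23) to $(1-P)\phi_0$ and use Fatou's lemma. It follows that $\mathbb E\|(1-P)\phi_0\|^2=0$. Countably many such $\phi_0$ span a dense subspace, so $P=1$ almost surely. ∎

## 6. Proof of Theorem 3

Let $H_W=H_L-a\cdot q+W$ and $L_z=-iq^\perp\cdot\nabla$. The complex conjugate of $H_W$ is $\overline{H_W}=H_W+L_z$. For $E(t)=R(-t)a$ and $V(t,q)=W(R(t)q)$, it follows that
$$U(t)=e^{itL_z}e^{-it\overline{H_W}},\qquad U(2\pi)=e^{-2\pi i\overline{H_W}}. \tag{24}$$
The stated bounds on $W$ make $V$ continuous in $t$ with values in $C_b^\infty$. So it suffices to construct an eigenfunction of $H_W$, with $a=\epsilon e_1$.

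**A complex potential.** Put $z=q_1+iq_2$ and $l=\log|z|^2$. For $\psi=e^{-|z|^2/4+u}$ one has
$$\psi^{-1}(H_L-\tfrac12)\psi=\bar z\bar\partial u-2\,\partial u\,\bar\partial u-2\,\partial\bar\partial u .$$
The functions
$$u_1=\tfrac\epsilon2(\bar z+zl),\qquad u_0=\tfrac{\epsilon^2}2\big(\tfrac12l^2+l-(l+2)z/\bar z\big)$$
satisfy $\bar z\bar\partial u_1=\epsilon q_1$ and $\bar z\bar\partial u_0=2\,\partial u_1\bar\partial u_1$.

Take $u=\theta_0(|z|/r)(u_1+u_0)$, with $\theta_0$ as in Section 4 and $r$ large. Put $\lambda=(r^2+|q|^2)^{1/2}$. Then $\psi\in\mathcal S$ and
$$(H_L-\epsilon q_1+W_1)\psi=\tfrac12\psi$$
for a smooth complex function $W_1$. Outside a disc, $W_1$ is a sum of powers of $l$ times functions homogeneous of degree at most $-1$. Thus $\nabla^kW_1=O(\lambda^{-k-1/2})$. Symmetry of $H_L-\epsilon q_1$ gives $\int|\psi|^2\operatorname{Im}W_1=0$.

**Making the potential real.** Write $|\psi|^2=e^{-\Upsilon}$ and $\mathcal L=\Delta-\nabla\Upsilon\cdot\nabla$. Uniformly in $r\ge2$ we have $|\nabla^ku|\le C_k\lambda^{5/4-k}$. Hence
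$$\nabla\Upsilon=q+O(\lambda^{1/4}),\qquad \nabla^2\Upsilon\ge1-\omega,\qquad \omega:=C\lambda^{-3/4}.$$
Take $r$ so large that $\omega\le\frac12$. The measure $e^{-\Upsilon}dq$ is then uniformly log-concave and satisfies a Poincaré inequality. So there is a real $\vartheta\in H^1(e^{-\Upsilon}dq)$ with
$$\mathcal L\vartheta=-2\operatorname{Im}W_1 ,$$
and $\vartheta$ is smooth by elliptic regularity. Direct calculation gives $H_W(e^{i\vartheta}\psi)=\frac12e^{i\vartheta}\psi$ for the real potential
$$W=\operatorname{Re}W_1-(\nabla\operatorname{Im}u-\tfrac12q^\perp)\cdot\nabla\vartheta-\tfrac12|\nabla\vartheta|^2. \tag{25}$$

**Estimates.** Put $p_k=|\nabla^k\vartheta|$. If $h$ and $\mathcal Lh$ lie in $L^2(e^{-\Upsilon}dq)$, then so does $\nabla h$, by Caccioppoli's inequality. Differentiating the equation for $\vartheta$ therefore shows inductively that $p_k\in H^1(e^{-\Upsilon}dq)$. Kato's inequality gives, in the weak sense,
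$$\big(-\mathcal L+k(1-\omega)\big)p_k\le C_k\Big(\lambda^{-k-1/2}+\lambda^{-7/4}\sum_{1\le j<k}p_j\Big).$$

For $j=1,2$ let $b_j=\lambda^{-j}-\lambda^{-j-1/2}$. For large $r$ we have $(j+q\cdot\nabla)b_j\ge\frac12\lambda^{-j-1/2}$. The other terms of $(-\mathcal L+j(1-\omega))b_j$ are $O(\lambda^{-j-3/4})$, uniformly in $r$. So if $r$ was chosen large enough,
$$\big(-\mathcal L+j(1-\omega)\big)b_j\ge\tfrac14\lambda^{-j-1/2}.$$

Compare $p_k$ with a large multiple of $b_{\min(k,2)}$, by testing against the positive part of their difference. Induction gives $p_1=O(\lambda^{-1})$ and $p_k=O(\lambda^{-2})$ for $k\ge2$. By (25), $W$ is bounded and $\nabla^kW=O(\lambda^{-1})$ for $k\ge1$. Also $e^{i\vartheta}\psi\in\mathcal S$, so it is an eigenfunction. ∎

**Remark.** Such a $W$ cannot be radial. If $W$ is radial and uniformly averaging, then $W(R(t)q)$ is static. By (24) and Theorem 2(a), the magnetic Stark Hamiltonian $H_L-a\cdot q+W$ is then purely absolutely continuous for every $a\ne0$.
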